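\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\title[A short proof for uniform Temple charts]{A short proof of the existence of uniform Temple charts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmrk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dhat}{\hat{d}}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Meco, Sakovich and Sormani that every point of a spacetime has a neighborhood which is covered by a Temple chart centered at any one of its points. In local coordinates, each of these charts differs from a translate of the Temple chart of Minkowski space by a map with small Lipschitz constant, so the theorem follows from the contraction principle. No Jacobi fields, convex neighborhoods, causality theory or invariance of domain are needed. The argument yields an explicit neighborhood and explicit bi-Lipschitz bounds. As consequences, we recover the uniform gradient estimate for the optical functions and the fact that the charts are bi-Lipschitz for the null distance.
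\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Let $(N^{n+1},g)$, $n\ge1$, be a spacetime, that is, a smooth connected Lorentzian manifold with a time orientation. Consider a unit speed future timelike geodesic $\eta$ with $\eta(0)=q$, and a parallel orthonormal frame $e_0=\dot\eta,e_1,\dots,e_n$ along it. Temple \cite{Temple-1938} introduced coordinates near $q$ by following the light rays that leave $\eta$:
\begin{equation}\label{eq:Temple}
\Phi_{q,\eta}(t,\vec x)=\exp_{\eta(t)}\Big(|\vec x|\,e_0+\sum_{i=1}^n x_ie_i\Big).
\end{equation}
We call this map a \emph{Temple chart} on the cylinder
\[
W_r=\{(t,\vec x)\in\R\times\R^n:\ |t|<r,\ |\vec x|<r\}
\]
if it is a homeomorphism from $W_r$ onto an open subset of $N$ and a smooth diffeomorphism away from the axis $\{\vec x=\vec 0\}$. Sakovich and Sormani \cite{SS} used such charts to show that the null distance of Sormani and Vega \cite{SV} encodes causality locally.

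To compare two arbitrary points of a small open set, one wants a chart centered at the first point whose image contains the second. This is provided by the main theorem of Meco, Sakovich and Sormani \cite[Theorems 1.1 and 3.4]{MSS}, of which we give a new proof:

\begin{thm}\label{thm:main-intro}
For each $p\in N$ there are a spacelike hypersurface $\Sigma_p$ through $p$, a smooth family of timelike geodesics perpendicular to $\Sigma_p$, a radius $r>0$ and a neighborhood $U_p$ of $p$ with the following property. Every $q\in U_p$ is the point $\eta_q(0)$ of a geodesic $\eta_q$ in the family, $\Phi_q=\Phi_{q,\eta_q}$ is a Temple chart on $W_r$, and
\begin{equation}
U_p\subset\Phi_q(W_r).
\end{equation}
\end{thm}

Following \cite{MSS}, we call $U_p$ a \emph{uniform Temple neighborhood}. The difficulty is that $\Phi_q$ is not differentiable on the axis, so the Inverse Function Theorem does not apply at the origin. In \cite{MSS} the required properties are therefore obtained by separate methods. A common domain comes from a lower bound for normal radii. Injectivity comes from the push-up principle in a convex neighborhood. Invertibility of the differential off the axis comes from estimates for geodesics and Jacobi fields. Openness and the covering property come from two applications of Brouwer's invariance of domain.

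We replace all of these steps by a single estimate. The Temple chart of Minkowski space is the shear $S(t,\vec x)=(t+|\vec x|,\vec x)$, and both $S$ and $S^{-1}$ are $2$-Lipschitz. In a general spacetime, (\ref{eq:Temple}) becomes a smooth map once $|\vec x|$ is treated as an independent variable. Its first derivative at one point shows that, in suitable coordinates and for all $q$ near $p$,
\begin{equation}\label{eq:idea}
\Phi_q=q+S+E_q,\qquad\text{where $E_q$ is $\tfrac14$-Lipschitz and $E_q(0)=0$.}
\end{equation}
The triangle inequality then shows that $\Phi_q$ is bi-Lipschitz, and the contraction principle shows that $\Phi_q(W_r)$ contains the coordinate ball of radius $r/4$ about $q$. So the ball of radius $r/8$ about $p$ is a uniform Temple neighborhood. The precise statement, Theorem~\ref{thm:main}, is proven in Section~\ref{sec:construction}. The proof does not assume Temple's result for a single chart.

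The closest earlier argument that we know of is due to Graf \cite[Appendix B]{Graf}. For one central curve, he constructs optical normal coordinates from the ingoing null cones by shifting the time variable by $|\vec x|$, computing the differential of the resulting map near the axis, and applying the Inverse Function Theorem. Thus the idea of factoring out the shear already appears there. Our observation is that differentiability on the axis can be left aside: the Lipschitz bound (\ref{eq:idea}) suffices, and it is automatically uniform in $q$. The fixed point step is the classical one from the proof of the Inverse Function Theorem, as in Rudin \cite[Theorem 9.24]{Rudin}, with $S$ in place of a linear map. For background on optical coordinates about a single observer, see Perlick \cite{Perlick}.

The same description of $\Phi_q$ shortens the proofs of the estimates that accompany Theorem~\ref{thm:main-intro} in \cite{MSS}. In Section~\ref{sec:estimate} we derive the uniform gradient and Lipschitz bounds for the optical functions. In Section~\ref{sec:application} we recall the null distance $\dhat_\tau$ and recover \cite[Theorem 1.2]{MSS}:

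\begin{thm}\label{thm:Lip-intro}
If $\tau$ is a weak temporal function on $N$, then $U_p$ can be chosen so that the maps $\Phi_q:(\Phi_q^{-1}(U_p),|\cdot|)\to(U_p,\dhat_\tau)$, $q\in U_p$, are bi-Lipschitz with constants independent of $q$.
\end{thm}

We do not revisit the further applications in \cite{MSS} to the encoding of causality and to Lorentzian isometries.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Notation and conventions}

The signature of $g$ is $(-,+,\dots,+)$, and the index $a$ runs over $0,\dots,n$. We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the associated operator norm, and $B(z,\rho)$ and $\overline B(z,\rho)$ for open and closed Euclidean balls in $\R^{n+1}$.

The exponential map is smooth on a neighborhood of the zero section of $TN$, with $\exp_z(0)=z$ and $D(\exp_z)_0=\mathrm{id}$, see O'Neill \cite[Chapters 3 and 5]{ONeill}. From calculus we use the smooth Inverse Function Theorem, the mean value inequality, and the contraction principle in the following form: a $\frac12$-Lipschitz map of a closed Euclidean ball into itself has a fixed point.

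\subsection{The family of timelike geodesics}
\label{sec:family}

The geodesics in Theorem~\ref{thm:main-intro} come from the standard construction of Gaussian normal coordinates, as they do in \cite{MSS}.

\begin{lem}\label{lem:family}
Given $p\in N$, there are a spacelike hypersurface $\Sigma_p$ through $p$, an open set $V\supset\Sigma_p$ contained in a coordinate patch, and a smooth orthonormal frame $\{e_a\}$ on $V$ such that the integral curves of $e_0$ are future timelike geodesics perpendicular to $\Sigma_p$, along which every $e_a$ is parallel.
\end{lem}

\begin{proof}
Take any hypersurface whose tangent space at $p$ is spacelike. A small piece $\Sigma_p$ of it about $p$ is spacelike and has a smooth orthonormal tangent frame $e_1,\dots,e_n$. Let $e_0$ be its future unit normal. The map $F(t,\sigma)=\exp_\sigma(te_0)$ has invertible differential at $(0,p)$. After shrinking $\Sigma_p$ and choosing $\delta>0$ small, $F$ is therefore a diffeomorphism from $(-\delta,\delta)\times\Sigma_p$ onto an open subset $V$ of a coordinate patch. Extend the frame by parallel transport along the geodesics $t\mapsto F(t,\sigma)$. The extension is smooth, because solutions of ordinary differential equations depend smoothly on their data, and $e_0=F_*\partial_t$.
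\end{proof}

We fix these objects from now on. For $q\in V$, let $\eta_q$ be the integral curve of $e_0$ with $\eta_q(0)=q$, so that $\eta_q(t)$ is smooth in $(q,t)$. Composing a chart with an affine map, we identify $V$ with an open subset of $\R^{n+1}$ in such a way that
\begin{equation}\label{eq:coords}
p=0\quad\text{and}\quad e_0(p),\dots,e_n(p)\text{ is the standard basis of }\R^{n+1}.
\end{equation}

\section{Uniform Temple Charts}
\label{sec:Temple}

\subsection{The Temple Chart of Minkowski Space}

For the time axis of Minkowski space, formula (\ref{eq:Temple}) gives a bijection $S$ of $\R^{n+1}$:
\begin{equation}\label{eq:shear}
S(t,\vec x)=(t+|\vec x|,\vec x),\qquad S^{-1}(t,\vec x)=(t-|\vec x|,\vec x).
\end{equation}
Each of these two maps is the identity plus a $1$-Lipschitz map, so each is $2$-Lipschitz. We factor $S=L\circ\iota$ through $\R^{n+2}$, where
\begin{equation}
\iota(t,\vec x)=(t,|\vec x|,\vec x),\qquad L(t,s,\vec x)=(t+s,\vec x).
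\end{equation}
Here $L$ is linear, while $\iota$ is $\sqrt2$-Lipschitz and is smooth away from the axis.

\subsection{Construction of the Charts}
\label{sec:construction}

The next theorem, together with Lemma~\ref{lem:family}, implies Theorem~\ref{thm:main-intro}. It contains all the assertions of \cite[Theorem 3.4]{MSS}. In particular, since $R$ may be taken arbitrarily small, $K_p$ can be placed inside any prescribed neighborhood of $p$, such as a convex normal one.

\begin{thm}\label{thm:main}
For every sufficiently small $R>0$, the compact set $K_p=\overline B(p,4R)$ lies in $V$, and the following statements hold for all $r\in(0,R]$ and all $q\in U_p:=B(p,r/8)$.
\begin{enumerate}
\item The geodesic $\eta_q$ is defined on $(-r,r)$, where it stays in $K_p$ and has velocity $e_0$.
\item The map $\Phi_q=\Phi_{q,\eta_q}$ is a homeomorphism from $W_r$ onto an open set, and a smooth diffeomorphism away from the axis. Moreover,
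\begin{equation}\label{eq:biLip}
\tfrac14|w-w'|\le|\Phi_q(w)-\Phi_q(w')|\le\tfrac94|w-w'|\quad\text{for all }w,w'\in W_r.
\end{equation}
\item We have $U_p\subset\Phi_q(W_r)\subset K_p$.
\end{enumerate}
Consequently, (1)--(3) also hold for every smaller neighborhood of $p$ in place of $U_p$.
\end{thm}

\begin{proof}
\emph{Step 1: Comparison with Minkowski space.} Define
\begin{equation}
G_q(t,s,\vec x)=\exp_{\eta_q(t)}\Big(se_0+\sum_{i=1}^n x_ie_i\Big),
\end{equation}
so that $\Phi_q=G_q\circ\iota$. Near $(p,0,0,\vec 0)$ this is a smooth function of $(q,t,s,\vec x)$ with values in $V$. Since $G_q(t,0,\vec 0)=\eta_q(t)$ and $D(\exp_z)_0=\mathrm{id}$, we have
\begin{equation}\label{eq:DG}
\partial_tG_q=\partial_sG_q=e_0(\eta_q(t)),\qquad\partial_{x_i}G_q=e_i(\eta_q(t))\qquad\text{at }(t,0,\vec 0).
\end{equation}
In particular $DG_p(0)=L$, by (\ref{eq:coords}). By continuity, for all small $R>0$ we have $K_p\subset V$ and
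\begin{equation}\label{eq:R}
G_q(\xi)\in V,\quad \|DG_q(\xi)-L\|\le\tfrac18\qquad\text{whenever }|q|\le R,\ |\xi|\le2R.
\end{equation}

Fix $r\in(0,R]$ and $q\in U_p$. By the mean value inequality, $G_q-L$ is $\frac18$-Lipschitz on the ball $\{|\xi|\le2R\}$, which contains $\iota(W_r)$. Composing with $\iota$, we find that $\Phi_q$ is defined on $W_r$ and that
\begin{equation}\label{eq:key}
E_q:=\Phi_q-S-q\quad\text{is $\tfrac14$-Lipschitz on $W_r$.}
\end{equation}
As $S$ and $S^{-1}$ are $2$-Lipschitz, the triangle inequality gives (\ref{eq:biLip}). Hence $\Phi_q$ is a homeomorphism onto its image. Away from the axis $\Phi_q$ is smooth, and (\ref{eq:biLip}) gives $|D\Phi_q(w)v|\ge|v|/4$ for all $v$. There it is an injective local diffeomorphism, and so a diffeomorphism onto its image.

\smallskip
\emph{Step 2: Images of balls contain balls.} We claim that
\begin{equation}\label{eq:balls}
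\overline B(w_0,\rho)\subset W_r\quad\Longrightarrow\quad\overline B(\Phi_q(w_0),\rho/4)\subset\Phi_q(W_r).
\end{equation}
Let $|z-\Phi_q(w_0)|\le\rho/4$. The equation $\Phi_q(w)=z$ says exactly that $w$ is a fixed point of
\[
T(w)=S^{-1}\big(z-q-E_q(w)\big).
\]
By (\ref{eq:key}), $T$ is $\frac12$-Lipschitz. Since $w_0=S^{-1}(\Phi_q(w_0)-q-E_q(w_0))$, we also have
\[
|T(w_0)-w_0|\le2|z-\Phi_q(w_0)|\le\rho/2.
\]
Thus $T$ maps $\overline B(w_0,\rho)$ into itself and has a fixed point, which proves (\ref{eq:balls}).

\smallskip
\emph{Step 3: Conclusion.} By (\ref{eq:balls}) the set $\Phi_q(W_r)$ is open, which completes (2). Taking $w_0=0$ and all $\rho<r$ in (\ref{eq:balls}), we obtain
\[
U_p=B(p,r/8)\subset B(q,r/4)\subset\Phi_q(W_r).
\]
For $w\in W_r$, (\ref{eq:biLip}) gives $|\Phi_q(w)|\le|q|+\frac94|w|<(\frac18+\frac94\sqrt2)\,r<4R$. This proves (3), and (1) follows because $\eta_q(t)=\Phi_q(t,\vec 0)$.
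\end{proof}

\begin{rmrk}
The proof uses neither that the curves $\eta_q$ are geodesics nor that the frame is parallel along them. It applies unchanged to the integral curves of $e_0$ for any smooth orthonormal frame with $e_0$ timelike. This includes accelerated observers and, with $-e_0$ in place of $e_0$, charts built from past null cones.
\end{rmrk}

\subsection{Uniform Estimates for the Optical Functions}
\label{sec:estimate}

In the setting of Theorem~\ref{thm:main}, put $V_q=\Phi_q(W_r)$. The \emph{optical function} $\omega_q$ and the \emph{radial function} $\lambda_q$ are defined on $V_q$ by
\[
\omega_q(\Phi_q(t,\vec x))=t,\qquad\lambda_q(\Phi_q(t,\vec x))=|\vec x|.
\]
Let $g_R=g+2g(e_0,\cdot)g(e_0,\cdot)$ be the Riemannian metric on $V$ for which $\{e_a\}$ is orthonormal. We now recover the estimates of \cite[Proposition 3.5 and Corollary 3.9]{MSS}.

\begin{prop}\label{prop:gradient}
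There is a constant $C$, independent of $r\in(0,R]$ and $q\in U_p$, such that
\begin{equation}
\Big||\nabla^{g_R}\omega_q|_{g_R}-\sqrt2\Big|\le C\lambda_q\quad\text{on }V_q\setminus\eta_q.
\end{equation}
\end{prop}

\begin{proof}
Below, $C$ may change from line to line but does not depend on $r$, $q$ or $w$. Let $A_q(\xi)$ be the matrix of $DG_q(\xi)$ when its values are expanded in the frame $\{e_a\}$ at $G_q(\xi)$. It is smooth in $(q,\xi)$, hence Lipschitz on the compact convex set in (\ref{eq:R}), and $A_q(t,0,\vec 0)=L$ by (\ref{eq:DG}).

Fix $w=(t,\vec x)\in W_r$ with $\vec x\ne\vec 0$. The matrix of $D\Phi_q(w)$ in the frame $\{e_a\}$ is $M=A_q(\iota(w))D\iota(w)$. Comparing it with $M_0=DS(w)=L\,D\iota(w)$, we get $\|M-M_0\|\le C|\vec x|$. We have $\|M_0^{-1}\|\le2$, and $\|M^{-1}\|\le C$ by (\ref{eq:biLip}) and the boundedness of the frame on $K_p$. Therefore
\[
\|M^{-1}-M_0^{-1}\|=\|M^{-1}(M_0-M)M_0^{-1}\|\le C|\vec x|.
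\]
The first row of $M^{-1}$ is $(e_0(\omega_q),\dots,e_n(\omega_q))$, whose length is $|\nabla^{g_R}\omega_q|_{g_R}$. By (\ref{eq:shear}), the first row of $M_0^{-1}$ is $(1,-\vec x/|\vec x|)$, whose length is $\sqrt2$.
\end{proof}

\begin{prop}\label{prop:omega-Lip}
Let $d_{g_R}$ be the Riemannian distance of $(V_q,g_R)$. If $R$ is sufficiently small, then for all $r\in(0,R]$ and $q\in U_p$,
\begin{equation}
|\omega_q(z)-\omega_q(z')|\le\tfrac74\,d_{g_R}(z,z')\quad\text{for all }z,z'\in V_q.
\end{equation}
\end{prop}

\begin{proof}
Take $R$ so small that (\ref{eq:R}) holds with $\frac1{80}$ in place of $\frac18$, which makes $E_q$ $\frac1{40}$-Lipschitz. Since $g_R$ is Euclidean at $p$, we may also assume that $|v|\le\frac{11}{10}|v|_{g_R}$ for tangent vectors $v$ at points of $K_p$. For $z=\Phi_q(w)$ and $z'=\Phi_q(w')$, (\ref{eq:biLip}) then gives
\[
|S(w)-S(w')|\le|z-z'|+\tfrac1{40}|w-w'|\le\tfrac{11}{10}|z-z'|\le\tfrac{121}{100}\,d_{g_R}(z,z').
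\]
The $\sqrt2$-Lipschitz function $(t,\vec x)\mapsto t-|\vec x|$ sends $S(w)$ to $\omega_q(z)$ and $S(w')$ to $\omega_q(z')$. Since $\frac{121}{100}\sqrt2<\frac74$, the claim follows.
\end{proof}

\section{An Application to Null Distance}
\label{sec:application}

\subsection{Review of Weak Temporal Functions and Null Distance}

A \emph{time function} is a continuous function $\tau:N\to\R$ that increases strictly along future causal curves. Following Burtscher and Garc\'ia-Heveling \cite{BGH}, we call it \emph{weak temporal} if each point has a neighborhood $U$, with a Riemannian distance $d_U$ and a constant $C>1$, such that
\[
C^{-1}d_U(z,z')\le|\tau(z)-\tau(z')|\le C\,d_U(z,z')
\]
for all causally related $z,z'\in U$.

A \emph{piecewise causal curve} $\beta$ is a concatenation of finitely many future or past causal segments. If their endpoints are $z_0,\dots,z_k$, its \emph{null length} is
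\[
\hat L_\tau(\beta)=\sum_{j=1}^k|\tau(z_j)-\tau(z_{j-1})|.
\]
The \emph{null distance} $\dhat_\tau(z,z')$ of Sormani and Vega \cite{SV} is the infimum of $\hat L_\tau(\beta)$ over all piecewise causal curves in $N$ from $z$ to $z'$.

\subsection{The Charts are bi-Lipschitz for the Null Distance}

In view of (\ref{eq:biLip}), it remains to compare $\dhat_\tau$ with the coordinate distance. The upper bound uses the same two-segment curve as \cite[Proposition 4.3]{MSS}, and the lower bound uses a first exit argument as in \cite[Lemma 3.3]{SS}.

\begin{proof}[Proof of Theorem~\ref{thm:Lip-intro}]
Near $p$, any Riemannian distance is comparable to the coordinate distance. So for small $R$ in Theorem~\ref{thm:main} there is $\Lambda>1$ such that
\begin{equation}\label{eq:temporal}
\Lambda^{-1}|z-z'|\le|\tau(z)-\tau(z')|\le\Lambda|z-z'|
\end{equation}
for all causally related $z,z'\in K_p$. We will show that
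\begin{equation}\label{eq:compare}
\Lambda^{-1}|q-z|\le\dhat_\tau(q,z)\le9\sqrt2\,\Lambda|q-z|\quad\text{for all }q,z\in U_p.
\end{equation}
Together with (\ref{eq:biLip}), this proves the theorem.

For the upper bound, use Theorem~\ref{thm:main}(3) to write $z=\Phi_q(t,\vec x)$, and let $m=\Phi_q(t,\vec 0)\in K_p$. Join $q$ to $m$ along $\eta_q$, and $m$ to $z$ along the null geodesic $s\mapsto\Phi_q(t,s\vec x)$, omitting a segment if it is constant. By (\ref{eq:temporal}) and both inequalities in (\ref{eq:biLip}),
\[
\dhat_\tau(q,z)\le\Lambda\big(|q-m|+|m-z|\big)\le\tfrac94\Lambda\big(|t|+|\vec x|\big)\le9\sqrt2\,\Lambda|q-z|.
\]

For the lower bound, let $\beta$ be a piecewise causal curve from $q$ to $z$. If $\beta$ stays in $K_p$, then (\ref{eq:temporal}) and the triangle inequality give $\hat L_\tau(\beta)\ge\Lambda^{-1}|q-z|$. Otherwise, cut $\beta$ off at the first point $z'$ where it meets $\partial K_p$. This does not increase the null length, since $\tau$ is monotone on each segment. The truncated curve lies in $K_p$, so
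\[
\hat L_\tau(\beta)\ge\Lambda^{-1}|q-z'|\ge3R\Lambda^{-1}\ge\Lambda^{-1}|q-z|.
\]
Taking the infimum over $\beta$ completes the proof of (\ref{eq:compare}).
\end{proof}

Countably many of the sets $U_p$ cover $N$, so it follows, as in \cite{MSS}, that $(N,\dhat_\tau)$ is countably rectifiable.

\begin{thebibliography}{9}

\bibitem{BGH}
Annegret Burtscher and Leonardo Garc\'{\i}a-Heveling.
\newblock Global hyperbolicity through the eyes of the null distance.
\newblock {\em Comm. Math. Phys.}, 405(4):Paper No. 90, 2024.

\bibitem{Graf}
Olivier Graf.
\newblock Global nonlinear stability of {M}inkowski space for spacelike-characteristic initial data.
\newblock {\em arXiv:2010.12434}, 2020.

\bibitem{MSS}
Benjamin Meco, Anna Sakovich, and Christina Sormani.
\newblock Existence of uniform {T}emple charts and applications to null distance.
\newblock {\em arXiv:2509.11281}, 2025.

\bibitem{ONeill}
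Barrett O'Neill.
\newblock {\em Semi-{R}iemannian geometry with applications to relativity}.
\newblock Academic Press, New York, 1983.

\bibitem{Perlick}
Volker Perlick.
\newblock On the radar method in general-relativistic spacetimes.
\newblock {\em arXiv:0708.0170}, 2007.

\bibitem{Rudin}
Walter Rudin.
\newblock {\em Principles of mathematical analysis}.
\newblock McGraw-Hill, New York, third edition, 1976.

\bibitem{SS}
Anna Sakovich and Christina Sormani.
\newblock The null distance encodes causality.
\newblock {\em J. Math. Phys.}, 64(1):Paper No. 012502, 2023.

\bibitem{SV}
Christina Sormani and Carlos Vega.
\newblock Null distance on a spacetime.
\newblock {\em Classical Quantum Gravity}, 33(8):085001, 2016.

\bibitem{Temple-1938}
George Temple.
\newblock New systems of normal co-ordinates for relativistic optics.
\newblock {\em Proc. Roy. Soc. London Ser. A}, 168(932):122--148, 1938.

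\end{thebibliography}

\end{document}
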